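\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\QL}{\bar{\mathbf{Q}}_\ell}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\uni}{\mathrm{uni}}

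\begin{document}

\title{Unipotent Matrices, One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group of type $A$, with opposed Borel subgroups $B_\pm$, their unipotent radicals $U_\pm$, and unipotent variety $\mathcal{U}$.
Trinh proved that $\mathcal{U} \cap gB_+$ and $U_+U_- \cap gB_+$ have the same weight-graded, equivariant, compactly-supported cohomology, by passing to Khovanov--Rozansky homology.
We give a short direct proof.
Its inputs are the basic formalism of \'etale cohomology and the fact that the characteristic polynomial of a matrix is an affine-linear function of its last column.
The isomorphism that we obtain commutes with Frobenius, and exists non-equivariantly as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $G$ be a split, connected, reductive group over a finite field $\bF$.
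Fix opposed Borel subgroups $B_\pm = TU_\pm$ over $\bF$, where $T$ is their common maximal torus and $U_\pm$ are their unipotent radicals.
Write $\cU \subseteq G$ for the unipotent variety and $\cV$ for the affine space $U_+U_-$.
The group $B_+$ acts on $\cU$ by conjugation, and on $\cV$ by
\begin{equation}\label{eq:action}
tu \cdot x_+x_- = (tux_+t^{-1})(tx_-t^{-1})
\qquad (t \in T,\ u \in U_+,\ x_\pm \in U_\pm).
\end{equation}
The formula $x \mapsto xB_+$ defines $B_+$-equivariant maps $p_\cU : \cU \to G/B_+$ and $p_\cV : \cV \to G/B_+$.
For $g \in G(\bF)$, their fibers over $gB_+$ are
\[
\cU_g = \cU \cap gB_+
\quad\text{and}\quad
\cV_g = U_+U_- \cap gB_+.
\]
Both are stable under $H_g = B_+ \cap gB_+g^{-1}$.

Kawanaka \cite{kawanaka} proved an identity equivalent to $|\cU_g(\bF)| = |\cV_g(\bF)|$.
Trinh lifted it to equivariant cohomology in type $A$ \cite[Thm.~2]{trinh}.
The purpose of this note is to reprove Trinh's theorem, in the following sharper form.
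Throughout, $\ell$ is a prime invertible in $\bF$, and \emph{type $A$} means that every irreducible component of the root system has type $A$.

\begin{thm}\label{thm:main}
Suppose that $G$ has type $A$.
For every $g \in G(\bF)$ and closed subgroup $H \subseteq H_g$, there is a Frobenius-equivariant isomorphism of graded vector spaces
\[
\rH_{c, H}^\ast(\cV_g, \QL) \simeq \rH_{c, H}^\ast(\cU_g, \QL).
\]
In particular, $\gr_\ast^{\mathsf{W}} \rH_{c, H_g}^\ast(\cV_g, \QL) \simeq \gr_\ast^{\mathsf{W}} \rH_{c, H_g}^\ast(\cU_g, \QL)$ as bigraded vector spaces, where $\mathsf{W}$ is the weight filtration.
\end{thm}

We treat all $g$ at once.
The $B_+$-actions above factor through $B_+^\ad = B_+/Z(G)$, and we will prove:

\begin{thm}\label{thm:sheaf}
If $G$ has type $A$, then $p_{\cV, !}\QL \simeq p_{\cU, !}\QL$ in the $B_+^\ad$-equivariant derived category of $G/B_+$.
\end{thm}

Here is the idea for $G = \GL_n$.
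We pass from $\cU$ to $\cV$ in $n - 1$ steps, each of which adds the choice of an eigenline.
The coset $xB_+$ does not see the last column of $x$, so a single step can be studied with all of the other columns frozen.
If we also drop the unipotence condition, then the step becomes, up to affine-space bundles, the map that sends a polynomial with a marked root to the polynomial.
This map is finite, and its fiber over a power of $t - 1$ is one point.
So its trace is invertible exactly where we need it to be.

\subsection{}

The proof in \cite{trinh} has three stages.
It relates $\cU_g$ and $\cV_g$ to varieties attached to braids, identifies the cohomology of those varieties with parts of Khovanov--Rozansky homology using \cite{trinh_hecke}, and then applies the Serre duality for Soergel bimodules of Gorsky--Hogancamp--Mellit--Nakagane \cite{ghmn}.
That duality has since been proved for all Weyl groups by Ho--Li \cite{hl}, and for all finite Coxeter groups by Sandvik \cite{sandvik}.
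Their results concern Hecke categories, so a comparison theorem like that of \cite{trinh_hecke} is still needed to reach $\cU_g$.

The closest relative of Theorem~\ref{thm:sheaf} that we know is due to Bezrukavnikov--Tolmachov \cite{bt}.
In arbitrary type, they project the constant sheaf on $\cU$ to unipotent character sheaves, and show that its Harish-Chandra transform is the full twist in the completed monodromic Hecke category.
At the level of functions, Trinh--Williams \cite{tw} deduce a parabolic generalization of Kawanaka's identity from the identity itself.

Our argument is confined to type $A$, but uses none of these results.
It needs no braids, Soergel bimodules, perverse sheaves, Springer theory, or purity.
Two of its ingredients have precedents.
Lemma~\ref{lem:linear} is a form of the classical pole-placement theorem of control theory \cite{wonham}.
Cheng--Ng\^o \cite[\S 4]{cn}, followed by Chen \cite{chen}, used the same linear algebra to integrate sheaves on $\GL_n$ along the unipotent radical of a mirabolic subgroup.
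Also, our passage from $\GL_{j - 1}$ to $\GL_j$ runs parallel to the strand-by-strand induction in \cite{ghmn}.

\subsection{}

All sheaf functors are derived.
The $H$-equivariant derived category of $X$ is the constructible derived category of the stack $[X/H]$, with the operations of \cite{lo}.
We write $\rH_{c, H}^\ast(X, \QL)$ for the compactly-supported cohomology of $[X/H]$ over $\bar{\bF}$.
Its weight filtration is defined by the eigenvalues of Frobenius.

Section~\ref{sec:reductions} reduces both theorems to Theorem~\ref{thm:sheaf} for $\GL_n$, and Section~\ref{sec:trace} recalls trace maps.
Section~\ref{sec:column} treats a single step, and Section~\ref{sec:flags} composes the steps.

\section{Reductions}\label{sec:reductions}

\begin{lem}\label{lem:fiber}
Theorem~\ref{thm:sheaf} implies Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
Since $H$ fixes the point $gB_+$, this point defines a map $[\pt/H] \to [(G/B_+)/B_+^\ad]$ over $\bF$.
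The pullbacks of $[\cU/B_+^\ad]$ and $[\cV/B_+^\ad]$ along it are $[\cU_g/H]$ and $[\cV_g/H]$.
Pull back the isomorphism of Theorem~\ref{thm:sheaf}, apply base change, and take compactly-supported cohomology.
The result commutes with Frobenius, as everything is defined over $\bF$.
Hence it matches the weight filtrations.
\end{proof}

\begin{lem}\label{lem:gl}
If Theorem~\ref{thm:sheaf} holds for the groups $\GL_n$, then it holds in general.
\end{lem}

\begin{proof}
The quotient $G \to G^\ad$ induces isomorphisms on flag varieties and on the varieties $\cV$.
The induced map of unipotent varieties is finite, because $\cU$ is closed in the derived subgroup, which is isogenous to $G^\ad$.
It is surjective on geometric points because every unipotent element is conjugate into $U_+$.
It is injective on them by uniqueness of the Jordan decomposition, central elements being semisimple.
So it is a universal homeomorphism, and the two complexes in Theorem~\ref{thm:sheaf} depend only on $G^\ad$.

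In type $A$, the group $G^\ad$ is a product of groups $\PGL_n$.
By the K\"unneth formula, each complex is the external tensor product of the corresponding complexes for the factors.
Finally, $\PGL_n = \GL_n^\ad$.
\end{proof}

\section{Trace Maps}\label{sec:trace}

This section contains only standard material.
The base field $k$ is $\bF$ or $\bar{\bF}$, and smooth varieties are assumed to have pure dimension.
We use two facts from \cite[Thms.~2.9 and 3.2.5]{sga}:
\begin{enumerate}
\item[(a)]
A flat map of varieties $f$ with fibers of pure dimension $d$ has a trace $\Tr_f : f_!\QL(d)[2d] \to \QL$, compatible with composition and with arbitrary base change.
If $f$ is a projection $Y \times \bA^d \to Y$, then $\Tr_f$ is an isomorphism.
If $f$ is finite of degree $r$, then the composition of $\Tr_f$ with the unit $\QL \to f_\ast\QL = f_!\QL$ is multiplication by $r$.

\item[(b)]
(Poincar\'e duality.)
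If $f$ is smooth, then the map $\QL(d)[2d] \to f^!\QL$ adjoint to $\Tr_f$ is an isomorphism.
\end{enumerate}

For $X$ smooth of dimension $d$, let $\omega_X = \QL(d)[2d]$, and let $\epsilon_X : X \to \Spec k$ be the structure map.
Now let $f : X \to Y$ be \emph{any} map of smooth varieties.
By (b) for $\epsilon_Y$ and adjunction, there is a unique morphism $\tr_f : f_!\omega_X \to \omega_Y$ such that
\begin{equation}\label{eq:trace}
\Tr_{\epsilon_Y} \circ\, \epsilon_{Y, !}(\tr_f) = \Tr_{\epsilon_X}.
\end{equation}
We will not distinguish $\tr_f$ from its shifts and Tate twists.
Thus, when $\dim X = \dim Y$, we view it as a morphism $f_!\QL \to \QL$.

\begin{lem}\label{lem:trace}
Let $f : X \to Y$ and $f' : Y \to Z$ be maps of smooth varieties.
\begin{enumerate}
\item
We have $\tr_{f' \circ f} = \tr_{f'} \circ f'_!(\tr_f)$.
If $f$ is flat, then $\tr_f = \Tr_f$.

\item
The restriction of $\tr_f$ to an open subvariety $Y^\circ \subseteq Y$ is the trace of $f^{-1}(Y^\circ) \to Y^\circ$.

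\item
If $f'$ and $f' \circ f$ are smooth, then for any geometric point $z$ of $Z$, the restriction of $\tr_f$ to the fiber $Y_z$ is the trace of $f_z : X_z \to Y_z$.

\item
If $f$ is equivariant for a smooth affine group $H$, then $\tr_f$ lifts to the $H$-equivariant derived category of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
In each identity of (1), the right-hand side satisfies the defining equation \eqref{eq:trace} of the left-hand side.
For (2), apply (1) to the two factorizations of $f^{-1}(Y^\circ) \to Y$, and restrict to $Y^\circ$.
For (3), note that (1) gives $\Tr_{f'} \circ f'_!(\tr_f) = \Tr_{f' \circ f}$.
As $\Tr$ commutes with base change, the stalk of this identity at $z$ is equation \eqref{eq:trace} for $f_z$.
For (4), the stacks $[X/H]$ and $[Y/H]$ are smooth and representable over $[\pt/H]$, so the same definition applies with $[\pt/H]$ in place of $\Spec k$.
The pullback of the resulting morphism to $Y$ satisfies \eqref{eq:trace}.
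\end{proof}

\section{The Last Column}\label{sec:column}

\subsection{}

In this section, $k = \bar{\bF}$.
Fix an integer $m \geq 1$, an $m \times m$ matrix $A$, and a row vector $c$ of length $m$.
Let $M \simeq \bA^{m + 1}$ be the space of all square matrices of the form
\[
a = \begin{pmatrix} A & y \\ c & z \end{pmatrix}.
\]
Let $\tilde{M}$ be the variety of pairs $(a, L)$, where $a \in M$ and $L \subseteq k^{m + 1}$ is an $a$-stable line complementary to $k^m \oplus 0$.
Let $\phi : \tilde{M} \to M$ be the projection.

The line $L$ is spanned by a unique vector of the form $\binom{b}{1}$.
This vector has eigenvalue $\lambda$ if and only if
\begin{equation}\label{eq:phi}
y = \lambda b - Ab
\quad\text{and}\quad
z = \lambda - cb.
\end{equation}
So the coordinates $(b, \lambda)$ identify $\tilde{M}$ with $\bA^m \times \bA^1$.
Moreover, $a$ acts on $k^{m + 1}/L \simeq k^m$ by $A - bc$, whence
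\begin{equation}\label{eq:factor}
\det(t - a) = (t - \lambda)\det(t - A + bc).
\end{equation}
Let $P_d$ denote the affine space of monic polynomials of degree $d$ in $t$.

\begin{lem}\label{lem:linear}
There is a monic polynomial $\delta \in k[t]$, of degree $m + 1 - r$ for some $r \geq 1$, such that the formulas
\[
\chi(a) = \frac{\det(t - a)}{\delta}
\quad\text{and}\quad
\psi(b) = \frac{\det(t - A + bc)}{\delta}
\]
define surjective affine-linear maps $\chi : M \to P_r$ and $\psi : \bA^m \to P_{r - 1}$.
\end{lem}

\begin{proof}
Let $q = \det(t - A)$.
Define a linear map $\Lambda : k^m \to k[t]$ by $\Lambda(b) = c\adj(t - A)\,b$, where $\adj$ denotes the adjugate.
Its values have degree less than $m$.
The Schur complement formula gives
\begin{equation}\label{eq:schur}
\det(t - a) = (t - z)q - \Lambda(y)
\quad\text{and}\quad
\det(t - A + bc) = q + \Lambda(b).
\end{equation}
Since $t\Lambda(b) - \Lambda(Ab) = (cb)q$, the subspace $I = \im(\Lambda) + q\,k[t]$ is an ideal of $k[t]$.
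Let $\delta$ be its monic generator.
It divides $q$, so its degree is at most $m$.

The elements of $I$ of degree less than $m$ are precisely those of $\im(\Lambda)$.
Hence the two expressions in \eqref{eq:schur}, which are affine-linear in $(y, z)$ and in $b$, run over all monic elements of $I$ of degree $m + 1$, \emph{resp.}\ $m$.
\end{proof}

\subsection{}

Let $M^\uni \subseteq M$ be the closed subvariety of unipotent matrices.
Restricting $\tr_\phi : \phi_!\QL \to \QL$ to $M^\uni$, we get a map
\begin{equation}\label{eq:step}
\rH_c^\ast(\phi^{-1}(M^\uni), \QL) \to \rH_c^\ast(M^\uni, \QL).
\end{equation}

\begin{prop}\label{prop:column}
The map \eqref{eq:step} is an isomorphism.
\end{prop}

\begin{proof}
We can assume that $M^\uni$ is nonempty.
Then $\delta$ is a power of $t - 1$, and $M^\uni$ is the fiber of $\chi$ over $h_0 = (t - 1)^r$.
So \eqref{eq:step} is the stalk of $\chi_!(\tr_\phi)$ at $h_0$.

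Let $\tilde{\chi}(b, \lambda) = (\psi(b), \lambda)$ and $\rho(h, \lambda) = (t - \lambda)h$.
By \eqref{eq:factor}, the square
\[
\begin{tikzcd}
\tilde{M} \arrow[r, "\phi"] \arrow[d, "\tilde{\chi}"'] & M \arrow[d, "\chi"] \\
P_{r - 1} \times \bA^1 \arrow[r, "\rho"] & P_r
\end{tikzcd}
\]
commutes, so Lemma~\ref{lem:trace}(1) gives
\[
\tr_\chi \circ\, \chi_!(\tr_\phi) = \tr_\rho \circ\, \rho_!(\tr_{\tilde{\chi}}).
\]
By Lemma~\ref{lem:linear}, the vertical maps are affine-linear surjections.
So $\tr_\chi$ and $\tr_{\tilde{\chi}}$ are isomorphisms, by (a).
It remains to show that the stalk of $\tr_\rho$ at $h_0$ is an isomorphism.

The map $\rho$ identifies its source with $\{(h, \lambda) \in P_r \times \bA^1 \mid h(\lambda) = 0\}$, so it is finite and flat of degree $r$.
By (a), the composition
\[
\QL \to \rho_\ast\QL \xrightarrow{\tr_\rho} \QL
\]
is multiplication by $r$, which is invertible.
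Since $h_0$ has only one root, $\rho^{-1}(h_0)$ has only one point.
So the first arrow is an isomorphism at $h_0$, and therefore, so is the second.
\end{proof}

\begin{rem}
It matters that we form the trace before restricting to unipotent matrices.
For $m = 1$, $A = 1$, and $c = 0$, we have $\phi(b, \lambda) = ((\lambda - 1)b, \lambda)$.
Here $\phi^{-1}(M^\uni)$ and $M^\uni$ are both affine lines, but the map between them is constant.
\end{rem}

\section{Flags of Complements}\label{sec:flags}

\subsection{}

We return to the base field $\bF$.
Let $G = \GL_n$, with $B_+$ upper-triangular and $B_-$ lower-triangular.
Let $e_1, \ldots, e_n$ be the standard basis of $V = \bF^n$, and set
\[
F_i = \langle e_1, \ldots, e_i \rangle
\quad\text{and}\quad
E_i^0 = \langle e_{i + 1}, \ldots, e_n \rangle.
\]
For $1 \leq j \leq n$, let $\cX_j$ be the variety of tuples $(x, E_j \supseteq \cdots \supseteq E_n)$, where $x \in G$ and each $E_i$ is an $x$-stable complement to $F_i$ in $V$.
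The group $B_+^\ad$ acts on $\cX_j$, conjugating $x$ and translating the $E_i$.
Forgetting one subspace at a time gives equivariant maps
\[
\cX_1 \xrightarrow{f_2} \cX_2 \xrightarrow{f_3} \cdots \xrightarrow{f_n} \cX_n = G.
\]
Let $\cX_j^\uni \subseteq \cX_j$ be the locus where $x$ is unipotent, and let $p_j : \cX_j^\uni \to G/B_+$ be the equivariant map $(x, E_\bullet) \mapsto xB_+$.
Thus $p_n = p_\cU$.

We embed $\GL_j$ in $G$ as the upper-left block.
Let $Q_j^+ \subseteq U_+$ and $Q_j^- \subseteq B_-$ be the subgroups of matrices whose upper-left $j \times j$ block is the identity.

\begin{lem}\label{lem:coordinates}
There is an isomorphism of varieties
\[
\begin{array}{rcl}
Q_j^+ \times Q_j^- \times \GL_j & \xrightarrow{\sim} & \cX_j \\
(v_+, v_-, a) & \mapsto & (v_+v_-av_+^{-1},\ v_+E_\bullet^0).
\end{array}
\]
In particular, $\cX_j$ is smooth of dimension $n^2$.
In these coordinates:
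\begin{enumerate}
\item
$x$ acts on $V/E_j \simeq F_j$ by $a$.

\item
$x$ is unipotent if and only if $v_-$ and $a$ are unipotent.

\item
$xB_+$ depends only on $v_+$, $v_-$, and the first $j - 1$ columns of $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Given nested complements $E_j \supseteq \cdots \supseteq E_n$, there is a unique $v_+ \in Q_j^+$ with $v_+E_i^0 = E_i$ for all $i \geq j$.
Namely, for $i > j$, the column $v_+e_i$ is the unique vector of $E_{i - 1}$ congruent to $e_i$ modulo $F_{i - 1}$.
Then $x$ stabilizes the $E_i$ if and only if $v_+^{-1}xv_+$ lies in the stabilizer of $E_j^0, \ldots, E_n^0$, which is $Q_j^- \rtimes \GL_j$.
This constructs the inverse morphism.

Part (1) holds because $v_+$ acts trivially on $F_j$ and $v_-$ acts trivially on $V/E_j^0$.
Part (2) holds because $v_-a$ is block-triangular.
For (3), note that $xB_+ = v_+v_-aB_+$.
For $i < j$, the subspace $aF_i$ is spanned by the first $i$ columns of $a$, while for $i \geq j$, it equals $F_i$.
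\end{proof}

\begin{lem}\label{lem:first}
There is a $B_+^\ad$-equivariant isomorphism $\cV \simeq \cX_1^\uni$ that takes $p_\cV$ to $p_1$.
\end{lem}

\begin{proof}
We have $Q_1^+ = U_+$ and $Q_1^- \rtimes \GL_1 = B_-$.
So by Lemma~\ref{lem:coordinates}, the map $x_+x_- \mapsto (x_+x_-x_+^{-1}, x_+E_\bullet^0)$ is an isomorphism from $\cV$ onto $\cX_1^\uni$.
It is equivariant for \eqref{eq:action} because $T$ stabilizes each $E_i^0$.
It lies over $G/B_+$ because $x_+^{-1} \in B_+$.
\end{proof}

\subsection{}

Fix $2 \leq j \leq n$.
By Lemmas~\ref{lem:trace}(4) and~\ref{lem:coordinates}, we have a $B_+^\ad$-equivariant morphism $\tr_{f_j} : f_{j, !}\QL \to \QL$ on $\cX_j$.
The preimage of $\cX_j^\uni$ under $f_j$ is $\cX_{j - 1}^\uni$.
So by restricting to $\cX_j^\uni$ and applying $p_{j, !}$, we get an equivariant morphism
\[
\theta_j : p_{j - 1, !}\QL \to p_{j, !}\QL.
\]

\begin{prop}\label{prop:theta}
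The morphism $\theta_j$ is an isomorphism.
\end{prop}

\begin{proof}
This can be checked after forgetting equivariance.
Let $R$ be the variety of $j \times (j - 1)$ matrices of full rank, and let $S = Q_j^+ \times Q_j^- \times R$.
Let $\pi : \cX_j \to S$ be the map that deletes the last column of $a$.
By Lemma~\ref{lem:coordinates}(3), $p_j$ factors through $\pi$.
So it suffices to show that the restriction of $\tr_{f_j}$ to $\cX_j^\uni$ becomes an isomorphism under $\pi_!$.
We check this on the stalk at a geometric point
\[
s = \left(v_+, v_-, \begin{pmatrix} A \\ c \end{pmatrix}\right).
\]

By Lemma~\ref{lem:coordinates}(1), lifting a point of $\cX_j$ to $\cX_{j - 1}$ amounts to choosing an $a$-stable line $E_{j - 1}/E_j$ in $V/E_j \simeq F_j$ that is complementary to $F_{j - 1}$.
This is the situation of Section~\ref{sec:column}, with $m = j - 1$.
The coordinates $(y, z)$, \emph{resp.}\ $(b, \lambda)$, embed $\cX_j$, \emph{resp.}\ $\cX_{j - 1}$, as an open subvariety of $S \times \bA^j$, and in these coordinates, $f_j$ is given by \eqref{eq:phi}.
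Thus both varieties are smooth over $S$, and the fiber of $f_j$ over $s$ is the restriction of $\phi : \tilde{M} \to M$ over the open set of invertible matrices.
By Lemma~\ref{lem:trace}(2)--(3), the restriction of $\tr_{f_j}$ to $\pi^{-1}(s)$ agrees with that of $\tr_\phi$.

Now apply Lemma~\ref{lem:coordinates}(2).
If $v_-$ is not unipotent, then $\pi^{-1}(s) \cap \cX_j^\uni$ is empty, and both stalks vanish.
Otherwise, this intersection is $M^\uni$, and the map of stalks is \eqref{eq:step}.
It is an isomorphism by Proposition~\ref{prop:column}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sheaf}]
For $G = \GL_n$, Lemma~\ref{lem:first} and Proposition~\ref{prop:theta} give equivariant isomorphisms
\[
p_{\cV, !}\QL \simeq p_{1, !}\QL \xrightarrow{\theta_2} p_{2, !}\QL \xrightarrow{\theta_3} \cdots \xrightarrow{\theta_n} p_{n, !}\QL = p_{\cU, !}\QL.
\]
Lemma~\ref{lem:gl} then gives Theorem~\ref{thm:sheaf}, and Lemma~\ref{lem:fiber} gives Theorem~\ref{thm:main}.
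\end{proof}

\begin{rem}
The composition $\cV \simeq \cX_1^\uni \to \cX_n^\uni = \cU$ is the map $\Phi(x_+x_-) = x_+x_-x_+^{-1}$ of \cite{trinh}.
By Lemma~\ref{lem:trace}(1), our isomorphism for $\GL_n$ is induced by the trace of its extension $U_+ \times B_- \to G$.
Conjecture~1 of \emph{ibid.}\ predicts that over $\mathbf{C}$, the restrictions $\cV_g \to \cU_g$ of $\Phi$ are homotopy equivalences.
We do not prove that conjecture here.
\end{rem}

\begin{rem}
Taking $H = \{1\}$ in Theorem~\ref{thm:main} and applying the Grothendieck--Lefschetz formula, we recover Kawanaka's identity $|\cU_g(\bF)| = |\cV_g(\bF)|$ for split groups of type $A$.
\end{rem}

\end{document}
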